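# Circuit Quantisation from the Pairing Hamiltonian with Controlled Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Microscopic derivations of superconducting circuit Hamiltonians usually project the electronic Hamiltonian onto a family of Bardeen-Cooper-Schrieffer (BCS) states and expand in the tunnelling. This gives the expected circuit terms, but it assumes that the family contains the low-energy states and it provides no error estimate. Here we prove the reduction for networks of islands with a number-conserving pairing interaction, arbitrary single-particle levels at half filling, and single-electron tunnelling of arbitrary strength. We factorise the fermionic Hilbert space exactly into a charge ladder and a neutral part. For $n$ levels per island, we show that the entire spectrum below the two-quasiparticle threshold agrees, to within $O(n^{-1/2})$, with that of quantum rotors coupled to Bogoliubov quasiparticles. The dynamics agree to within $O(|t|n^{-1/2})$. Eliminating the quasiparticles gives the transmon and inductively shunted junction Hamiltonians, with every Josephson harmonic included and with two-sided bounds on the energy levels.

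## I. Introduction

Superconducting qubits are designed using Hamiltonians with one charge and one phase per node, although each node contains a vast number of interacting electrons. These Hamiltonians are normally found by quantising classical circuit equations [1]. Liao, Powell and Stace [2] proposed a direct route. They project the electronic Hamiltonian onto the span of BCS states of different phase, and arrive at the inductor-capacitor-junction (LCJ) Hamiltonian $E_C\hat N^2-E_J\cos\hat\varphi+E_L\hat\varphi^2/2$.

That derivation leaves several questions open. Firstly, BCS states are not orthogonal, so the projector and the phase operator depend on a choice of discretisation.

Secondly, the BCS subspace is assumed to contain the low-energy states. A projection alone cannot exclude further states at the same energies.

Thirdly, tunnelling is treated to second order, although it need not be small compared with the gap $\Delta$. The device considered in Ref. [2] has $E_J\approx0.8\Delta$.

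Lastly, there is no bound on the difference between the circuit spectrum and the electronic spectrum.

Our objective is to settle these four points for the island Hamiltonian of Ref. [2]. Theorem 1 matches the electronic levels of an arbitrary network, one by one, with those of a rotor Hamiltonian. The error is $O(n^{-1/2})$, and the match holds up to any fixed excitation energy below $2\Delta$. Theorem 2 then gives the single-junction circuit Hamiltonians, with an explicit bound on the remaining error.

The closest rigorous work is by Benatti *et al.* [3], who obtain charge-qubit dynamics as a large-size limit of the strong-coupling quasi-spin model (see also [4]). In that model all levels are degenerate and there are no unpaired electrons. Lapa and Levin [5] prove results for a number-conserving model in which the condensate is a rotor from the outset. The projective approach [2,6] has been extended to gap fluctuations [7] and to local phases [8], in each case on an assumed subspace. Path-integral treatments cover tunnel junctions [9] and transparent junctions [10], with the gap amplitude fixed at its mean-field value. Exact matrix elements are available for an isolated grain [11], but tunnelling destroys its integrability. To our knowledge, no earlier work proves convergence of the spectrum for dispersive bands with single-electron tunnelling.

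Several of our tools are established. We use the quasi-spin algebra and its reduction formulae [12], and a boson mapping of the kind used in nuclear physics [13]. The strategy of bounding the number of excitations before passing to a quadratic Hamiltonian comes from the theory of Bose gases [14]. Along the way we recover Richardson's pair-vibration frequencies and ground-state energy [15].

Section II constructs the low-energy Hilbert space. Section III reduces each term of the Hamiltonian and proves the two theorems, and Section IV discusses their consequences and limits. The lemmas are proved in the appendices.

### A. Microscopic Circuit Hamiltonian

We consider $M$ islands, with
$$H=\sum_{a=1}^M H_a+H_{\rm em}+H_T .\tag{1}$$
Each island has an even number $n$ of levels $k$, each holding two time-reversed states. Suppressing the island label on the right,
$$H_a=\sum_{k\sigma}\xi_kc^\dagger_{k\sigma}c_{k\sigma}-G\sum_{kk'}c^\dagger_{k\uparrow}c^\dagger_{k\downarrow}c_{k'\downarrow}c_{k'\uparrow}.\tag{2}$$
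The energies $\xi_k=\epsilon_k-\mu$ lie in $[-\mathcal B,\mathcal B]$. With $E_k=\sqrt{\xi_k^2+\Delta^2}$, we assume that
$$\sum_k\frac{\xi_k}{E_k}=0,\qquad G\sum_k\frac1{2E_k}=1 .\tag{3}$$
These are the BCS equations at half filling. They serve only to fix $\mu$ and $G$ in terms of $\Delta>0$, and no mean-field approximation is made. The symmetric band of Ref. [2] is a special case. The number $\bar S=\Delta/G$ is of order $n$. The islands may have different levels and gaps, and $\Delta_0$ denotes the smallest gap.

The charge of an island, counted in pairs from half filling, is $N_a=\frac12(\sum_{k\sigma}c^\dagger_{k\sigma}c_{k\sigma}-n)$. The electromagnetic energy $H_{\rm em}$ is a function of $N=(N_1,\dots,N_M)$. It may also act on a Hilbert space $\mathcal H_{\rm em}$ of flux modes, on which it has compact resolvent. We take all spectra at a fixed total charge. In that sector we assume $H_{\rm em}\ge c_0|N|^2-C$, as holds for a capacitance network.

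The tunnelling Hamiltonian is a sum over channels,
$$H_T=\sum_l\tau_l\,c_l^\dagger c_l'+{\rm h.c.}\tag{4}$$
Each of $c_l$ and $c_l'$ is a *contact operator* $\sum_kf_kc_{k\sigma}$ on some island, with $|f_k|\le Cn^{-1/2}$, as is appropriate for extended states. Each $\tau_l$ is a bounded operator on $\mathcal H_{\rm em}$, such as an amplitude times a Peierls phase. We require $\sum_l\|\tau_l\|\le C$, but this sum need not be small. A uniform matrix element $t$ corresponds to $f_k=n^{-1/2}$ and $\tau=nt$.

We take $n$ large with $M$, $\mathcal B$, the gaps, $H_{\rm em}$ and the total charge fixed. Throughout, $C$ and $c_0$ denote positive constants that are independent of $n$ and of the positions of the levels. We write $\lambda_j(A)$ for the $j$th lowest eigenvalue of $A$, counted with multiplicity, and set it to $+\infty$ if $j$ exceeds the dimension.

## II. Low-Energy Hilbert Space

In this section we separate the charge of an island from its other degrees of freedom. We then show that a low-energy state contains only a bounded number of neutral excitations, and we identify those excitations.

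### A. Charge and Phase Operators

Define the quasi-spins $s_k^+=c^\dagger_{k\uparrow}c^\dagger_{k\downarrow}$ and $s_k^z=\frac12(\sum_\sigma c^\dagger_{k\sigma}c_{k\sigma}-1)$. Let $\mathbf S=\sum_k\mathbf s_k$ and $\mathbf T=\sum_k2\xi_k\mathbf s_k$. Then $S^z=N_a$, and
$$H_a=\sum_k\xi_k+T^z-G\,\mathbf S^2+G(N_a^2-N_a).\tag{5}$$

The operators $R=S^z-iS^y$ and $K=T^z-iT^y$ raise $S^x$ by one. Let $\Pi$ be the orthogonal projector onto $\ker R$, and let $\mathcal M_S$ be the part of $\ker R$ with $S^x=S$. Vectors in $\mathcal M_S$ have total quasi-spin $S$, pointing along $x$. They take the place of the BCS state of phase zero.

Let $P_m$ project onto $S^z=m$. For $\chi\in\mathcal M_S$ and $m=-S,\dots,S$, we define
$$W\big(|m\rangle\otimes\chi\big)=\frac{P_m\chi}{z_{S,m}},\qquad z_{S,m}=2^{-S}\binom{2S}{S+m}^{1/2}.\tag{6}$$
We set $W$ to zero if $|m|>S$ or if $\Pi\chi=0$, and abbreviate the left side as $|m,\chi\rangle$.

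The numbers $z_{S,m}$ are the components of a spin coherent state along $x$. For a unit vector $\chi$, the states $|m,\chi\rangle$ are therefore the standard orthonormal basis of the multiplet containing $\chi$. Fock space is a direct sum of multiplets, so $WW^\dagger=1$ exactly. Also $W=W\Pi$ and $WR^\dagger=0$.

We apply this construction to every island. The domain of $W$ is then the *rotor space*. It is the part of $\ell^2((\tfrac12\mathbb Z)^M)\otimes\mathcal F\otimes\mathcal H_{\rm em}$ in which $(-1)^{2m_a}$ equals the fermion parity of island $a$, where $\mathcal F$ is the fermionic Fock space. On the first factor we define
$$\hat N|m\rangle=m|m\rangle,\qquad e^{i\hat\phi/2}|m\rangle=|m+\tfrac12\rangle .$$
Thus $N_aW=W\hat N_a$ and $[\hat N,e^{i\hat\phi}]=e^{i\hat\phi}$, with no discretisation or reference phase. The fermions in the second factor carry no charge.

The electronic operators act on this basis in closed form. Let $c$ be a contact operator ($q=-\frac12$) or the adjoint of one ($q=\frac12$). Write $c=c_++c_-$, where $c_\pm=c/2\pm[S^x,c]$ changes $S^x$ by $\pm\frac12$.

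**Lemma 1.** *Let $\chi\in\mathcal M_S$ and $|m|\le S$, and put $r_{S,m}=\sqrt{\frac{2[(S+1)^2-m^2]}{(S+1)(2S+1)}}$. Then*
$$T^z|m,\chi\rangle=\tfrac12r_{S,m}|m,K\chi\rangle+\tfrac12r_{S-1,m}|m,K^\dagger\chi\rangle+\frac mS|m,T^x\chi\rangle,\tag{7}$$
$$c\,|m,\chi\rangle=\sqrt{\tfrac{2(S+1+2qm)}{2S+1}}\,|m+q,c_+\chi\rangle+\sqrt{1-\tfrac{2qm}S}\,|m+q,c_-\chi\rangle .\tag{8}$$
*Terms with negative final spin are omitted, as is the last term of (7) when $S=0$.*

The proof is in Appendix A.

### B. Quasiparticle Bound

Let $x_k=\xi_k/E_k$, $y_k=\Delta/E_k$ and $u_k^2=1-v_k^2=(1+x_k)/2$, with $u_k,v_k>0$. Define
$$\gamma_{k\uparrow}=u_kc_{k\uparrow}-v_kc^\dagger_{k\downarrow},\qquad\gamma_{k\downarrow}=u_kc_{k\downarrow}+v_kc^\dagger_{k\uparrow}.$$
With $\nu_k=\sum_\sigma\gamma^\dagger_{k\sigma}\gamma_{k\sigma}$ and $p_k=\gamma_{k\downarrow}\gamma_{k\uparrow}$, the quasi-spins are
$$\begin{aligned}2s^x_k&=y_k(1-\nu_k)+x_k(p_k+p_k^\dagger),\qquad 2is_k^y=p_k^\dagger-p_k,\\ 2s^z_k&=-x_k(1-\nu_k)+y_k(p_k+p_k^\dagger).\end{aligned}\tag{9}$$
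The quasiparticle energy is $H_{\rm qp}=\sum_kE_k\nu_k=T^z-2\Delta S^x+\sum_kE_k$. It follows that
$$\sum_k\xi_k+T^z-G(S^x)^2=E_{\rm MF}+H_{\rm qp}-G(S^x-\bar S)^2,\tag{10}$$
where $E_{\rm MF}=\sum_k(\xi_k-E_k)+\Delta^2/G$.

**Lemma 2.** *There is an $\eta>0$, independent of $n$, such that on the whole Fock space*
$$H_a\ \ge\ E_{\rm MF}+\eta\,WH_{\rm qp}W^\dagger-C(1+|N_a|).\tag{11}$$

The proof is in Appendix B. This inequality replaces the assumption that low-energy states lie in the BCS subspace.

### C. Pair Vibrations

Two quasiparticles in the same level feel the residual interaction in (10), so we treat such pairs separately. We introduce a boson $b_k$ for each level, and call the product of the rotor space with the boson Fock space the *extended space*. Let $\iota$ be the isometry into the extended space that replaces each doubly occupied quasiparticle level by one boson. Its range is spanned by the configurations with at most one particle, of either kind, in each level.

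To track errors, let $\mathcal N$ and $\mathcal N_b$ be the total numbers of quasiparticles and bosons. Put $\Lambda=1+|\hat N|^2+\mathcal N+2\mathcal N_b$, omitting the last term on the rotor space, so that $\Lambda\iota=\iota\Lambda$. We use three conventions.

- A family of vectors is *regular* if $\|\Lambda^p\chi\|\le C_p$ for every $p\geq0$, uniformly in $n$.
- $O(n^s)$ denotes $n^s$ times a regular vector, or an operator that sends regular vectors to vectors of this form.
- The sign $\simeq$ means that two vectors differ in norm by at most $Cn^{-1/2}$.

For example, $\sum_kf_k\nu_k=O(\max_k|f_k|)$. The sums $\sum_kf_kb_k$ and $\sum_kf_kp_k=\iota^\dagger\sum_kf_kb_k\,\iota$ are $O(\|f\|_2)$, as are their adjoints.

Introduce the conjugate variables $X_k=(b_k+b_k^\dagger)/\sqrt{2E_k}$ and $Y_k=i\sqrt{E_k/2}\,(b_k^\dagger-b_k)$. Let $\xi$ and $\mathsf E$ be the diagonal matrices with entries $\xi_k$ and $E_k$. By (3), $w_k=\sqrt{G/2E_k}$ is a unit vector, and $\beta=\xi w$ is orthogonal to it. With $Q=1-ww^{\mathsf T}$, define
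$$\Omega=\sqrt{\Delta^2+(Q\xi Q)^2},\qquad H_{\rm vib}=Y\cdot Y+X\cdot\Omega^2X-\operatorname{tr}\Omega .\tag{12}$$
Since $(Q\xi Q)^2=Q\xi^2Q-\beta\beta^{\mathsf T}$, we have
$$\mathsf E^2-\Omega^2=\beta\beta^{\mathsf T}+w\alpha^{\mathsf T}+\alpha w^{\mathsf T}+|\beta|^2ww^{\mathsf T},\qquad\alpha=Q\xi^2w .\tag{13}$$

The Hamiltonian $H_{\rm vib}$ has a unique ground state of energy zero, and its frequencies are all at least $2\Delta$. We write $\Xi$ for this state, or for the product of these states over the islands. Because $\Omega w=\Delta w$, one normal mode is
$$g=w\cdot(\Delta X+iY)/\sqrt{2\Delta}.$$
The other modes have frequencies $2\sqrt{\Delta^2+\zeta_j^2}$, where $\zeta_1,\dots,\zeta_{n-1}$ are the eigenvalues of $Q\xi Q$ on $w^\perp$.

**Lemma 3.**

*(i) The operators $\sum_kf_k(p_k\iota^\dagger-\iota^\dagger b_k)$ and $\sum_kf_k(\gamma_{k\sigma}\iota^\dagger-\iota^\dagger\gamma_{k\sigma})$ are $O(\max_k|f_k|)$. The same holds for the creation operators.*

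*(ii) $\|b_k\Xi\|\le Cn^{-1/2}$, $\|b_k^2\Xi\|\le C/n$ and $|\operatorname{tr}(\Omega-\mathsf E)|\le C$.*

*(iii) On each island, $H_{\rm vib}\le C(\mathcal N_b+1)$, and $\|\mathcal N_b^p\Psi\|\le C_p\|(H_{\rm vib}+\Delta)^p\Psi\|$ for every integer $p\ge0$.*

The proof is in Appendix C. Equations (3) and (9) give
$$S^x=\bar S+O(n^{1/2}),\qquad T^x=O(n^{1/2}),\qquad T^z=-2|\beta|^2/G+O(n^{1/2}).\tag{14}$$
Together with Lemma 3(i), they also give
$$\sqrt G\,(S^x-\bar S)\iota^\dagger=\iota^\dagger\beta\cdot X+O(n^{-1/2}),\qquad R\,\iota^\dagger=\sqrt{2\bar S}\,\iota^\dagger g+O(1),\tag{15}$$
and the same relation between $R^\dagger$ and $g^\dagger$. Since $WR^\dagger=0$,
$$W\iota^\dagger g^\dagger\Psi\simeq0\quad\text{for regular }\Psi.\tag{16}$$
The mode $g$ is therefore redundant. It describes the charge and phase, which are already carried by the rotor.

## III. Projection of an L-C-J Network

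We now move each term of $H$ through the map $W\iota^\dagger$. The following consequence of Lemma 1 is proved in Appendix D.

**Lemma 4.** *For regular $\chi$,*
$$cW\chi\simeq We^{iq\hat\phi}c\,\chi,\qquad GS^+W\chi\simeq\Delta\,We^{i\hat\phi}\chi .\tag{17}$$
*If also $R\chi=O(1)$ on every island, then*
$$W^\dagger W\chi\simeq\chi,\qquad T^zW\chi\simeq\Big(1+\frac1{4\bar S}\Big)WT^z\chi .\tag{18}$$

In Sections III A to III C, $\Psi$ is a regular vector with $g\Psi=0$ on every island, and $\chi=\iota^\dagger\Psi$. By (15), $R\chi=O(1)$.

### A. On-Site Energy: Pairing Terms

We have $\mathbf S^2W=WS^x(S^x+1)$ exactly, and $G(\hat N_a^2-\hat N_a)=O(1/n)$. Hence (5) and (18) give the first line below. The second line uses (10) and (14):
$$\begin{aligned}H_aW\chi&\simeq W\Big[\sum_k\xi_k+T^z-G(S^x)^2+\frac{T^z}{4\bar S}-GS^x\Big]\chi\\&\simeq W\Big[E_{\rm MF}-\frac{|\beta|^2}{2\Delta}-\Delta+H_{\rm qp}-G(S^x-\bar S)^2\Big]\chi .\end{aligned}$$
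By (15), moving the last two terms through $\iota^\dagger$ turns them into $H_{\rm qp}+H_2+O(n^{-1/2})$, where
$$\begin{aligned}H_2&=\sum_k2E_kb_k^\dagger b_k-(\beta\cdot X)^2\\&=H_{\rm vib}+\operatorname{tr}(\Omega-\mathsf E)+2(w\cdot X)(\alpha\cdot X)+|\beta|^2(w\cdot X)^2 .\end{aligned}$$
The second form follows from (13).

Now $w\cdot X=(g+g^\dagger)/\sqrt{2\Delta}$, and $\alpha\cdot X$ commutes with $g$. The last two terms therefore send $\Psi$ to $|\beta|^2\Psi/2\Delta+g^\dagger\Psi'$, with $\Psi'$ regular. The second part drops out by (16), and the terms in $|\beta|^2$ cancel. We obtain
$$H_aW\iota^\dagger\Psi\simeq W\iota^\dagger(\mathcal E_a+H_{\rm qp}+H_{\rm vib})\Psi,\tag{19}$$
$$\mathcal E_a=E_{\rm MF}+\sum_{j=1}^{n-1}\sqrt{\Delta^2+\zeta_j^2}-\sum_{k=1}^nE_k .\tag{20}$$
This is the energy found in Richardson's large-$n$ expansion [15]. As a check, for a flat band it equals the exact value $-G\frac n2(\frac n2+1)$. By Lemma 3(ii), $|\mathcal E_a-E_{\rm MF}|\le C$.

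### B. Capacitance and Inductance: Field Terms

The operator $H_{\rm em}$ involves the electrons only through their charges. Since $N_aW=W\hat N_a$, it passes through $W\iota^\dagger$ without error.

### C. Josephson Effect: Tunnelling to All Orders

A contact operator is linear in the $\gamma_{k\sigma}$ and their adjoints, with coefficients of size at most $Cn^{-1/2}$. Lemma 3(i) and (17) give $cW\iota^\dagger\Psi'\simeq W\iota^\dagger e^{iq\hat\phi}c\,\Psi'$ for every regular $\Psi'$. The operator $c$ is bounded and $e^{iq\hat\phi}c$ preserves regularity, so we may apply this rule twice to each term of (4).

Let channel $l$ join islands $a_l$ and $a_l'$, and define
$$H_{\rm rot}=H_{\rm em}+\sum_aH_{{\rm qp},a}+\tilde H_T,\qquad\tilde H_T=\sum_l\tau_l\,e^{i(\hat\phi_{a_l}-\hat\phi_{a'_l})/2}c_l^\dagger c_l'+{\rm h.c.}\tag{21}$$
This model of rotors coupled to quasiparticles is commonly taken as a starting point [16]. With $H_{\rm ext}=H_{\rm rot}+\sum_aH_{{\rm vib},a}$ and $\mathcal E=\sum_a\mathcal E_a$, the three subsections combine to give
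$$(H-\mathcal E)\,W\iota^\dagger\Psi\simeq W\iota^\dagger H_{\rm ext}\Psi .\tag{22}$$

Unit vectors in a spectral subspace $H_{\rm ext}\le C$ are regular. For the bosons this follows from Lemma 3(iii). For the rest, $\Lambda$ commutes with $H_{\rm rot}-\tilde H_T$ and is bounded by $C(H_{\rm rot}-\tilde H_T+C)$, while $\|\Lambda^p\tilde H_T\Lambda^{-p}\|\le C_p$. Thus, on the rotor space,
$$\|\Lambda^{p+1}\chi\|\le C\|\Lambda^pH_{\rm rot}\chi\|+C_p\|\Lambda^p\chi\|,$$
and the claim follows by induction on $p$.

### D. Completeness of the Low-Energy Spectrum

Equation (22) produces approximate eigenstates of $H$. Lemma 2 allows us to show that there are no other low-energy states.

**Theorem 1.** *Fix $\delta>0$ and let $E_*=\lambda_1(H_{\rm rot})+2\Delta_0-\delta$. For all sufficiently large $n$ and every $j$,*
$$\Big|\min\{\lambda_j(H)-\mathcal E,\,E_*\}-\min\{\lambda_j(H_{\rm rot}),\,E_*\}\Big|\le Cn^{-1/2}.\tag{23}$$
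*Define $V\chi=W\iota^\dagger(\chi\otimes\Xi)$. For every unit vector $\chi$ in the spectral subspace $H_{\rm rot}\le E_*$,*
$$1-\frac Cn\le\|V\chi\|^2\le1,\qquad\big\|e^{-i(H-\mathcal E)t}V\chi-Ve^{-iH_{\rm rot}t}\chi\big\|\le\frac{C|t|}{\sqrt n}.\tag{24}$$
*On each island, the charge and order parameter satisfy $N_aV\chi=V\hat N_a\chi$ and $GS^+V\chi\simeq\Delta Ve^{i\hat\phi}\chi$. The constant $C$ may depend on $\delta$, but not on $j$ or $t$.*

The proof uses a standard comparison of spectra [17]. Its proof, and that of the norm estimate in (24), are given in Appendix E.

**Lemma 5.** *Let $A_1$ and $A_2$ be self-adjoint and bounded below, with discrete spectra.*

*(i) If $A_1\le e$ and $A_2\ge e+\delta$, then $\|Z\|\le\|A_2Z-ZA_1\|/\delta$.*

*(ii) Let $Z$ be defined on the span of the first $j$ eigenvectors of $A_1$. If $\|Z\Phi\|\ge\|\Phi\|/2$ and $\|A_2Z-ZA_1\|\le\epsilon$ on that span, then $\lambda_j(A_2)\le\lambda_j(A_1)+2\epsilon$.*

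*Proof of Theorem 1.* A trial state with at most one quasiparticle per island shows that $E_*\le C$. Hence $\chi\otimes\Xi$ is regular, and (22) gives $(H-\mathcal E)V\chi\simeq VH_{\rm rot}\chi$. Integrating in time gives the dynamical bound, and (17) gives the order parameter. Lemma 5(ii) with $Z=V$ gives
$$\lambda_j(H)-\mathcal E\le\lambda_j(H_{\rm rot})+Cn^{-1/2}\quad\text{if }\lambda_j(H_{\rm rot})\le E_* .$$

For the converse, let $\Phi$ be a unit vector in the spectral subspace $H\le\mathcal E+E_*$. We sum (11) over the islands and absorb the terms $C|N_a|$ into $H_{\rm em}/2$. Since $H_T$ is bounded, both $H_{\rm em}$ and $\mathcal N$ have expectation at most $C$ in $W^\dagger\Phi$.

By Lemma 3(iii), the unit vector $\Psi=\iota W^\dagger\Phi$ then has $\langle H_{\rm ext}\rangle\le C$. Also $H_{\rm ext}\ge-C$. There is therefore a constant $E_{\rm cut}$ such that at least half of the weight of $\Psi$ lies in the subspace $H_{\rm ext}\le E_{\rm cut}$.

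On any one island, a unit vector of this subspace that is orthogonal to $\ker g$ has the form $g^\dagger\Psi'$, with $\Psi'$ regular. Its overlap with $\Psi$ is $\langle\Phi,W\iota^\dagger g^\dagger\Psi'\rangle$, which is at most $Cn^{-1/2}$ in modulus by (16). Let $P$ project onto the vectors with $H_{\rm ext}\le E_{\rm cut}$ that are annihilated by every $g$. We have shown that $\|P\Psi\|\ge\frac12$ for large $n$.

For $Z=P\iota W^\dagger$, the adjoint of (22) gives $\|H_{\rm ext}Z-Z(H-\mathcal E)\|\le Cn^{-1/2}$. Lemma 5(ii) then yields
$$\lambda_j(H_{\rm ext})\le\lambda_j(H)-\mathcal E+Cn^{-1/2}\quad\text{if }\lambda_j(H)-\mathcal E\le E_* .$$
Every vibration costs at least $2\Delta_0$, so $\lambda_j(H_{\rm ext})\ge\min\{\lambda_j(H_{\rm rot}),E_*\}$. The two inequalities give (23). ∎

### E. Effective LCJ Hamiltonian

It remains to eliminate the quasiparticles. We treat two single-junction circuits, both at zero total charge.

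*Transmon or Cooper-pair box.* Two islands $A$ and $B$ are joined by a junction, and $H_{\rm em}=E_C(N_A-n_g)^2$. We put $\varphi=\phi_A-\phi_B$ and $E_L=0$. The parity rule of the rotor space becomes $\chi(\varphi+2\pi)=(-1)^{\mathcal N_A}\chi(\varphi)$.

*Inductively shunted junction.* A single ring-shaped island carries both contacts. The reduced flux $\varphi\in\mathbb R$ through the ring is a mode of $\mathcal H_{\rm em}$. It enters through $\tau_l\propto e^{i\varphi/2}$ and $H_{\rm em}=-E_C\partial_\varphi^2+E_L(\varphi-\varphi_x)^2/2$. Here $n_g=0$.

In both cases
$$H_{\rm rot}=E_C(-i\partial_\varphi-n_g)^2+\tfrac12E_L(\varphi-\varphi_x)^2+h(\varphi),$$
where $h(\varphi)$ is a quadratic fermion Hamiltonian, restricted to even total parity. We assume that its ground state $\psi(\varphi)$, of energy $U(\varphi)$, is separated from all its other states by at least $\Gamma$. Here $0<\Gamma\le2\Delta_0$ is independent of $n$ and $\varphi$.

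Choose the phase of $\psi$ so that $\langle\psi,\psi'\rangle=0$. Let $s_1=\sup\|\psi'\|$, and let $s_2$ be the supremum of the norm of the part of $\psi''$ orthogonal to $\psi$. Differentiating $h\psi=U\psi$ gives $s_1\le\|h'\|/\Gamma$ and $s_2\le(\|h''\|+4s_1\|h'\|)/\Gamma$, with the norms maximised over $\varphi$. Both are therefore bounded in $n$. Define
$$H_{\rm LCJ}=E_C(-i\partial_\varphi-\tilde n_g)^2+U(\varphi)+E_C\|\psi'(\varphi)\|^2+\frac{E_L}2(\varphi-\varphi_x)^2 .\tag{25}$$
For the ring this acts on $L^2(\mathbb R)$, with $\tilde n_g=0$. For two islands it acts on $2\pi$-periodic functions, with $\tilde n_g=n_g+\vartheta/2\pi$. The Berry phase $\vartheta$ is defined by $\psi(\varphi+2\pi)=e^{i\vartheta}(-1)^{\mathcal N_A}\psi(\varphi)$.

**Theorem 2.** *Let $U_0=\min_\varphi[U(\varphi)+E_L(\varphi-\varphi_x)^2/2]$ and $e_j=\lambda_j(H_{\rm LCJ})$. If $e_j\le U_0+\Gamma/2$, then for large $n$*
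$$-\frac C{\sqrt n}\ \le\ e_j-\big[\lambda_j(H)-\mathcal E\big]\ \le\ \frac{16E_Cs_1^2}\Gamma(e_j-U_0)+\frac{4E_C^2s_2^2}\Gamma+\frac C{\sqrt n}.\tag{26}$$

*Proof.* We use a Born-Oppenheimer decomposition [18]. Write $\chi=F\psi+\chi_\perp$, with $\chi_\perp$ orthogonal to $\psi$ at every $\varphi$, and put $\mathsf p=-i\partial_\varphi-n_g$. When $\chi_\perp=0$, the quadratic form of $H_{\rm rot}$ is that of $H_{\rm LCJ}$, once the twist $e^{-i\vartheta\varphi/2\pi}$ is removed from $F$ in the two-island case. Hence $\lambda_j(H_{\rm rot})\le e_j$.

In general, $\chi_\perp$ alone contributes at least $(U_0+\Gamma)\|\chi_\perp\|^2$. The cross term is $2E_C\operatorname{Re}\langle\chi_\perp,-2i(\mathsf pF)\psi'-F\psi''\rangle$, and its modulus is at most
$$\frac\Gamma2\|\chi_\perp\|^2+\frac{16E_C^2s_1^2}\Gamma\|\mathsf pF\|^2+\frac{4E_C^2s_2^2}\Gamma\|F\|^2 .$$
Put $\epsilon=16E_Cs_1^2/\Gamma$. Since $E_C\mathsf p^2\le H_{\rm LCJ}-U_0$,
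$$H_{\rm rot}\ge\big[(1-\epsilon)H_{\rm LCJ}+\epsilon U_0-4E_C^2s_2^2/\Gamma\big]\oplus\big[U_0+\Gamma/2\big].$$
For $\epsilon<1$, the min-max principle gives $\lambda_j(H_{\rm rot})\ge e_j-\epsilon(e_j-U_0)-4E_C^2s_2^2/\Gamma$. For $\epsilon\ge1$ the same bound follows from $H_{\rm rot}\ge U_0$.

Finally, we apply Theorem 1 with $\delta=\Delta_0/2$. Then $\lambda_j(H_{\rm rot})\le E_*-\Delta_0/2$, so neither minimum in (23) is attained at $E_*$ for large $n$. This gives (26). ∎

## IV. Discussion

### A. Josephson Potential

To connect (25) with Ref. [2], take identical islands with symmetric bands and a uniform, spin-conserving matrix element $t$. If $\mathsf h$ is the Bogoliubov-de Gennes matrix of $h$, then $U=-\int\frac{d\omega}{2\pi}\ln|\det(i\omega-\mathsf h)|$ up to a constant. The tunnelling has finite rank, so the $\varphi$-dependence lies in a $2\times2$ Nambu determinant,
$$1+2z\,\frac{\omega^2+\Delta^2\cos\varphi}{\omega^2+\Delta^2}+z^2,\qquad z=t^2(\omega^2+\Delta^2)\Big(\sum_k\frac1{\omega^2+E_k^2}\Big)^2 .$$
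With $\mathcal T(\omega)=4z/(1+z)^2$, this gives
$$U(\varphi)-U(0)=-\int_{-\infty}^\infty\frac{d\omega}{2\pi}\ln\Big[1-\mathcal T(\omega)\frac{\Delta^2\sin^2(\varphi/2)}{\omega^2+\Delta^2}\Big].\tag{27}$$
The same formula holds for a ring with contact amplitudes $\pm n^{-1/2}$, provided the Green's function between its two contacts vanishes.

The subgap quasiparticle energies are the zeros of the bracket at imaginary $\omega$. They stay away from zero if $\mathcal T(0)$ stays away from one. The ground state is then a non-degenerate spin singlet, so the gap assumption of Theorem 2 holds.

For a wide band with density of states $\varrho=n/2\mathcal B$, we have $z\to(\pi t\varrho)^2$. Equation (27) then becomes the known Andreev energy $-\Delta\sqrt{1-\mathcal T\sin^2(\varphi/2)}$ [19], up to a constant. For small $\mathcal T$ it reduces to $-E_J\cos\varphi$, with the Ambegaokar-Baratoff value $E_J=\pi^2t^2\varrho^2\Delta$ [20].

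The Hamiltonian of Ref. [2] is thus the form taken by (25) at low transparency and small $E_C/\Delta$. The terms of (26) that survive as $n\to\infty$ account for virtual quasiparticles, which are known to renormalise the capacitance [9,10].

### B. Higgs Modes

For an isolated island at zero charge, Theorem 1 shows that the ground state is unique and has a gap of at least $2\Delta-Cn^{-1/2}$. Here we have used the fact that the lower bound in its proof does not require $\delta>0$.

Let $d_j$ be the $n-1$ normal modes other than $g$. The states $W\iota^\dagger d_j^\dagger\Xi$ contain no unpaired electrons, and they are orthonormal up to $O(1/n)$ (Appendix E). By (22), the fully paired sector has an excitation energy within $Cn^{-1/2}$ of each value $2\sqrt{\Delta^2+\zeta_j^2}$.

The $\zeta_j$ interlace the $\xi_k$, so for a uniform band these energies form a dense set that starts at $2\Delta$. The Higgs frequency above $5\Delta$ found in Ref. [7], within a two-parameter family of BCS states, lies inside this set. For large $n$ it is therefore not the lowest pair excitation of (2).

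### C. Range of Validity

The constant $C$ depends on $\mathcal B/\Delta$ and $\sum_l\|\tau_l\|$, and we have not evaluated it. The theorems give a rate of convergence, but not a numerical error bar for a particular device. We do not claim that the exponent $\frac12$ is optimal.

Geometric inductance enters through a quantised mode of the electromagnetic field. A wire modelled as a fixed number of strongly coupled islands is covered by Theorem 1. We have not derived the kinetic inductance of a continuous wire, which Ref. [2] treats formally.

## V. Conclusion

We have derived the low-energy theory of a superconducting network from its number-conserving electronic Hamiltonian, with a bound on every approximation. The charge and phase arise from an exact factorisation of Fock space. The rotor Hamiltonian accounts for all states below the two-quasiparticle threshold, at any fixed tunnelling strength.

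Two extensions seem natural. One is to make the constants uniform in the number of channels and in $\mathcal B/\Delta$, which would give error bars for real junctions. The other is to let the number of islands grow with $n$, which is needed to describe continuous wires and phase slips.

## Appendix A: Matrix Elements in the Charge Basis

*Proof of Lemma 1.* Let $O_q$ be a component of a quasi-spin tensor of rank $\kappa$. The Wigner-Eckart theorem [21] writes its matrix elements between two multiplets as a reduced element times a Clebsch-Gordan coefficient.

Take $\chi\in\mathcal M_S$ and $\chi'\in\mathcal M_{S+\kappa}$. The coherent state of spin $S+\kappa$ is the product of the coherent states of spins $S$ and $\kappa$. Hence $\langle\chi',O_q\chi\rangle$ equals $z_{\kappa,q}$ times the reduced element, and
$$\langle m+q,\chi'|O_q|m,\chi\rangle=\frac{\langle S,m;\kappa,q|S+\kappa,m+q\rangle}{z_{\kappa,q}}\,\langle\chi',O_q\chi\rangle .$$

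The operator $T^z=(K+K^\dagger)/2$ has $(\kappa,q)=(1,0)$. The pairs $(c^\dagger_{k\uparrow},c_{k\downarrow})$ and $(c^\dagger_{k\downarrow},-c_{k\uparrow})$ are spinors, so $c$ has $\kappa=\frac12$. In both cases $z_{\kappa,q}=1/\sqrt2$. The Clebsch-Gordan coefficients are, respectively,
$$\sqrt{\frac{(S+1)^2-m^2}{(S+1)(2S+1)}}\qquad\text{and}\qquad\sqrt{\frac{S+1+2qm}{2S+1}} .$$
This gives the terms of (7) and (8) that raise $S$. Taking adjoints gives the terms that lower it.

Between multiplets of equal spin, $\mathbf T$ is proportional to the spin matrices. Evaluating $T^x$ on the coherent states fixes the factor as $\langle\chi',T^x\chi\rangle/S$, which gives the last term of (7). ∎

## Appendix B: Lower Bound on the Island Hamiltonian

*Proof of Lemma 2.* Fix $S^z=m$ and let $A=H_a-E_{\rm MF}-\eta WH_{\rm qp}W^\dagger$, with $\eta\le\frac14$. This operator has norm at most $Cn$, and it changes the total quasi-spin $S$ by at most one.

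*Localisation.* For $j=0,1,\dots$, let $\theta_j(S)=\cos[\frac\pi2(S/\sqrt n-j)]$ when $|S-j\sqrt n|\le\sqrt n$, and zero otherwise. Then $\sum_j\theta_j^2=1$. As in the IMS localisation formula [22], the $(S,S')$ block of $A-\sum_j\theta_jA\theta_j$ is the corresponding block of $A$ multiplied by
$$\tfrac12\sum_j[\theta_j(S)-\theta_j(S')]^2\le C/n .$$
The difference therefore has norm at most $C$. It suffices to prove $\langle A\rangle\ge-C(1+|m|)$ for unit vectors supported on $|S-S_0|\le\sqrt n$, where $S_0=j\sqrt n$.

*Small quasi-spin.* Suppose $S_0\le\epsilon n$. We have $T^z\ge-\sum_k|\xi_k|$, and by (3)
$$\sum_k(\xi_k-|\xi_k|)-E_{\rm MF}=\sum_k\frac{(E_k-|\xi_k|)^2}{2E_k}\ge c_0n .$$
The interaction is at least $-G(S+\frac12)^2\ge-C\epsilon^2n-C$, and $\eta H_{\rm qp}\le C\eta n$. Thus $\langle A\rangle\ge-C$ if $\epsilon$ and $\eta$ are small. We fix such an $\epsilon$.

*Large quasi-spin.* Suppose $S_0>\epsilon n$, and write the vector as $|m,\chi\rangle$ with $\chi\in\ker R$. On its support $|r_{S,m}-1|$ and $|m|/S$ are at most $C(1+|m|)/n$. Since $\|K\|,\|T^x\|\le Cn$, (7) lets us replace the expectation of $T^z$ by $\langle\chi,T^z\chi\rangle$, at a cost of $C(1+|m|)$.

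Put $D=GS_0$, so that $0\le D\le C$. On the support, $-GS(S+1)\ge-2DS+D^2/G-C$. Hence $\langle A\rangle+C(1+|m|)$ is at least the expectation in $\chi$ of
$$(1-\eta)T^z-2(D-\eta\Delta)S^x+\frac{D^2-\Delta^2}G+(1-\eta)\sum_kE_k .$$
This is a sum of single-level operators. Its lowest eigenvalue is
$$\frac{D^2-\Delta^2}G-\sum_k(\tilde a_k-a_k),$$
where $a_k=(1-\eta)E_k$ and $\tilde a_k=\sqrt{(1-\eta)^2\xi_k^2+(D-\eta\Delta)^2}$.

We now use the identities
$$\tilde a_k-a_k=\frac{\tilde a_k^2-a_k^2}{2a_k}-\frac{(\tilde a_k-a_k)^2}{2a_k},\qquad\tilde a_k^2-a_k^2=(D-\Delta)(D+\Delta-2\eta\Delta).$$
By (3), the eigenvalue equals
$$\sum_k\frac{(\tilde a_k-a_k)^2}{2a_k}-\frac{\eta\,(D-\Delta)^2}{(1-\eta)G}.$$
Since $D+\Delta-2\eta\Delta\ge\Delta/2$ and $\tilde a_k+a_k\le C$, the sum is at least $c_0n(D-\Delta)^2$, uniformly for $\eta\le\frac14$. Since $1/G\le Cn$, the eigenvalue is non-negative for small $\eta$. ∎

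## Appendix C: Boson Estimates

*Proof of Lemma 3.* (i) Work in the occupation bases. The $k$th term of any of these sums alters only level $k$. Its two parts cancel whenever that level is empty in the initial or the final configuration. The fermionic signs agree, because a pair has even parity.

The remaining entries have modulus at most $\sqrt2|f_k|$. Each row and each column therefore has at most $C\Lambda$ non-zero entries, and $\Lambda$ changes by at most two. The norm of a matrix is at most the geometric mean of its largest absolute row and column sums. Applying this at each value of $\Lambda$ proves (i).

(ii) The components of $w$, $\beta$ and $\alpha$ are at most $Cn^{-1/2}$ in modulus. By (13), every entry of $\mathsf E^2-\Omega^2$ is at most $C/n$ in modulus. Let $\mathsf D=\mathsf E-\Omega$, and let $\mathbf e_k$ be a coordinate vector. Then
$$(\mathsf E^2-\Omega^2)\mathbf e_k=(E_k+\Omega)\mathsf D\mathbf e_k,\qquad(\mathsf E^2-\Omega^2)_{kk}=2E_k\mathsf D_{kk}-\|\mathsf D\mathbf e_k\|^2 .$$
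The first identity gives $\|\mathsf D\mathbf e_k\|\le Cn^{-1/2}$. The second then gives $|\mathsf D_{kk}|\le C/n$, which bounds the trace.

Since $(\Omega X+iY)\Xi=0$,
$$b_k\Xi=\frac{(\mathsf DX)_k}{\sqrt{2E_k}}\,\Xi,\qquad b_k^2\Xi=\frac{\mathsf D_{kk}+(\mathsf DX)_k^2}{2E_k}\,\Xi .$$
In the state $\Xi$, the vector $X$ is Gaussian with covariance $(2\Omega)^{-1}\le1/2\Delta$. This proves (ii).

(iii) By (13) and (ii), $H_{\rm vib}$ differs from $\sum_k2E_kb_k^\dagger b_k$ by a bounded constant and four products of linear forms with bounded coefficient vectors. This gives the first bound.

Let $d=(2\Omega)^{-1/2}(\Omega X+iY)$. Its number operator $\mathcal N_d$ commutes with $H_{\rm vib}$, and $\mathcal N_d\le H_{\rm vib}/2\Delta$. We have $b=\mathsf Ud+\mathsf Vd^\dagger$, where $\|\mathsf U\|\le C$ and $\mathsf V=(2\mathsf E)^{-1/2}\mathsf D(2\Omega)^{-1/2}$. The bound on $\|\mathsf D\mathbf e_k\|$ shows that $\mathsf V$ has bounded Hilbert-Schmidt norm.

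Hence $\|\mathcal N_b\Psi\|\le C\|(\mathcal N_d+1)\Psi\|$, and $\mathcal N_b$ changes $\mathcal N_d$ by at most two. Iterating gives the second bound. ∎

## Appendix D: Large Quasi-Spin Limit

*Proof of Lemma 4.* Let $\Theta$ project onto $S^x\ge\bar S/2$ and $|m|\le\bar S/4$ on every island. By (14), $(S^x-\bar S)/\bar S=O(n^{-1/2})$, and $\hat N/\bar S=O(1/n)$. Taking powers shows that $\|(1-\Theta)\chi\|\le C_pn^{-p}$ for every $p$. Since $\mathcal N\le2Mn$ and $\hat N$ commutes with $\Theta$, it follows that $1-\Theta=O(n^{-p})$. We may therefore assume $\chi=\Theta\chi$.

*Removing the projector.* Lemma 1 applies to $\Pi\chi$, so we must control the remainder. All the operators below shift $S^x$ by a definite amount, and we may work at fixed $S^x=S\geq\bar S/2$.

The complement of $\ker R$ is the range of $R^\dagger$. Thus $(1-\Pi)\chi=R^\dagger\upsilon$, where $S^x\upsilon=(S+1)\upsilon$. From $[R,R^\dagger]=2S^x$,
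$$R\chi=2(S+1)\upsilon+R^\dagger R\upsilon,\qquad\|R^\dagger\upsilon\|^2=2(S+1)\|\upsilon\|^2+\|R\upsilon\|^2 .\tag{D1}$$
Together with $\|R^\dagger\upsilon\|^2=\langle\upsilon,R\chi\rangle$, this gives
$$\|\upsilon\|\le\frac{\|\chi\|}{\sqrt{2(S+1)}},\qquad\|R\upsilon\|\le\|(1-\Pi)\chi\|\le\frac{\|R\chi\|}{\sqrt{2(S+1)}} .\tag{D2}$$
In particular, $W^\dagger W\chi\simeq\chi$ when $R\chi=O(1)$ on every island.

*Electron operators.* Since $\Pi R^\dagger=0$, we have $\Pi c(1-\Pi)\chi=\Pi[c,R^\dagger]\upsilon$. The commutator is bounded, so this vector is $\simeq0$ by (D2). The coefficients in (8) differ from one by at most $C(1+|m|)/n$. This proves the first part of (17).

The second part follows from (14) and $S^+|m,\chi\rangle=\sqrt{S(S+1)-m(m+1)}\,|m+1,\chi\rangle$.

*Kinetic energy.* Now let $R\chi=O(1)$. The commutators we need are
$$[K^\dagger,R^\dagger]=0,\qquad[K,R^\dagger]=2T^x,\qquad[T^x,R^\dagger]=-K^\dagger .$$
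The first gives $\Pi K^\dagger(1-\Pi)=0$. The other two, with (D1), give
$$\Pi K(1-\Pi)\chi=2\Pi T^x\upsilon=\frac1{S+1}\,\Pi\big(T^xR\chi+K^\dagger R\upsilon\big).$$
Here $T^xR\chi=O(n^{1/2})$ by (14), and $\|K^\dagger R\upsilon\|\le Cn^{1/2}$ by (D2). Hence $\Pi T^z\Pi\chi\simeq\Pi T^z\chi$.

In (7), both $r_{S,m}$ and $r_{S-1,m}$ differ from $1+1/4\bar S$ by at most $C(1+m^2+|S-\bar S|)/n^2$. Since $\|K\|\le Cn$, (14) shows that this replacement costs at most $Cn^{-1/2}$.

In the last term of (7), $T^x/S$ is bounded, so (D2) applied to $\hat N_a\chi$ lets us replace $\Pi\chi$ by $\chi$. The result is $\simeq0$, because $T^x=O(n^{1/2})$. This proves (18). ∎

## Appendix E: Comparison of Spectra and Norms

*Proof of Lemma 5.* Part (i) follows from
$$Z=\int_0^\infty e^{-sA_2}(A_2Z-ZA_1)e^{sA_1}\,ds .$$
For (ii), suppose $\delta=\lambda_j(A_2)-\lambda_j(A_1)>0$, and let $P'$ project onto $A_2\ge\lambda_j(A_2)$. The rank of $1-P'$ is less than $j$, so some unit vector $\Phi$ has $Z\Phi=P'Z\Phi$. Part (i), applied to $P'Z$, gives $\frac12\le\epsilon/\delta$. ∎

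*Proof of the norm estimate in (24).* Let $\Psi=\chi\otimes\Xi$. By (15) and (18), $\|(1-W^\dagger W)\iota^\dagger\Psi\|^2\le C/n$. It remains to bound the weight outside the range of $\iota$. We have
$$1-\iota\iota^\dagger\le\sum_k\big(p_k^\dagger p_k+\nu_kb_k^\dagger b_k+b_k^{\dagger2}b_k^2\big),$$
where the sum runs over the levels of all islands. By Lemma 3(ii), the last two terms contribute at most $C/n$.

For the first term, $p_k$ preserves the charge sector and the parity rule, and
$$(H_{\rm rot}+2E_k)\,p_k-p_kH_{\rm rot}=[\tilde H_T,p_k].$$
The commutator of a contact operator with $p_k$ is a combination of $\gamma_{k\uparrow}$ and $\gamma_{k\downarrow}$, with coefficients at most $Cn^{-1/2}$. Moving these to the right gives
$$\|[\tilde H_T,p_k]\chi\|\le Cn^{-1/2}\|\nu_k^{1/2}\chi\|+C/n .$$
The squares of these norms sum to at most $C/n$.

Now $H_{\rm rot}+2E_k\ge E_*+\delta$. We apply Lemma 5(i) to the map $\chi\mapsto\bigoplus_kp_k\chi$ on the subspace $H_{\rm rot}\le E_*$, and obtain $\sum_k\|p_k\chi\|^2\le C/(\delta^2n)$. ∎

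For the states used in Section IV B, let $d^\dagger$ be any normalised combination of the $d_j^\dagger$. Then
$$b_k^2d^\dagger\Xi=d^\dagger b_k^2\Xi+2[b_k,d^\dagger]\,b_k\Xi .$$
The vector $b_k^2\Xi$ contains at most two vibrational quanta, and $\sum_k|[b_k,d^\dagger]|^2\le C$. Lemma 3(ii) gives $\sum_k\|b_k^2d^\dagger\Xi\|^2\le C/n$. With (18), this shows that $1-C/n\le\|W\iota^\dagger d^\dagger\Xi\|^2\le1$.
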